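\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P^+}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The singular set in the fractional obstacle problem]{A short proof of the structure theorem for the singular set in the obstacle problem for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Garofalo and Ros-Oton on singular free boundary points of $\min\{(-\Delta)^su,\,u-\varphi\}=0$, for all $s\in(0,1)$ and for analytic or $C^{k,\gamma}$ obstacles. By Green's identity, the component of the solution along a homogeneous harmonic polynomial that is nonnegative on the thin space is almost monotone in the radius. Together with Almgren's frequency, this linear formula gives nondegeneracy, uniqueness and continuity of blow-ups in a few lines.
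\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

This paper gives a simpler proof of the structure theorem for singular points in the obstacle problem for the fractional Laplacian. Let $s\in(0,1)$, let $\vf:\R^n\to\R$ be continuous, and let $u$ be a continuous solution of
\begin{equation}\label{pb}
\min\bigl\{u-\vf,\,(-\Delta)^su\bigr\}=0\quad\text{in }\R^n,\qquad \lim_{|x|\to\infty}u(x)=0.
\end{equation}
We write $\Lambda=\{u=\vf\}$ for the \emph{coincidence set} and $\Gamma=\partial\Lambda$ for the \emph{free boundary}. A point $z\in\Gamma$ is \emph{singular} if $\Lambda$ has Lebesgue density zero at $z$. The set of singular points is denoted by $\Sigma$.

\subsection{Known results}

Silvestre \cite{S} proved that $u\in C^{1,\alpha}$ for every $\alpha<s$. Caffarelli, Salsa and Silvestre \cite{CSS} obtained the optimal regularity and described the regular part of the free boundary, using the extension of \cite{CS} and a version of Almgren's frequency; see also \cite{ACS}.

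The singular set was described by Garofalo and Petrosyan \cite{GP} for $s=\frac12$, and by Garofalo and Ros-Oton \cite{GR} for all $s$. Their proofs pass from an Almgren formula to a Weiss formula, and from there to a formula of the type introduced by Monneau \cite{M}. Nondegeneracy is then shown by contradiction. Finally the singular set is split into countably many compact pieces, and Whitney's theorem is applied to each of them, as in \cite{C}.

Later proofs give more information and need more machinery. Colombo, Spolaor and Velichkov \cite{CSV} (for $s=\frac12$) and Carducci \cite{Ca} (for all $s$) obtain $C^{1,\log}$ manifolds from logarithmic epiperimetric inequalities. Savin and Yu \cite{SY} do so by linearization when $s=\frac12$. Fern\'andez-Real and Jhaveri \cite{FJ} start from the results of \cite{GR} and study second blow-ups.

\subsection{Main results}

Blow-ups are defined as in \cite{GR}. Given $z\in\Gamma$, one extends $u-\vf$ to a function $v$ of $n+1$ variables, centered at $z$. The extension is \eqref{v} for $C^{k,\gamma}$ obstacles and \eqref{V} for analytic ones. A \emph{blow-up} of $u$ at $z$ is a locally uniform limit of
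\[
\hat v_r=\frac{v(r\,\cdot)}{\|v(r\,\cdot)\|},\qquad\text{where}\quad \|w\|^2=\int_{\partial B_1}w^2|y|^{1-2s},
\]
along a sequence $r_j\to0$. We write $z\in\Gamma_\kappa$ if every sequence $r_j\to0$ has a subsequence along which $\hat v_r$ converges, and all blow-ups at $z$ are homogeneous of degree $\kappa$. We set $\Sigma_\kappa=\Sigma\cap\Gamma_\kappa$. If the blow-up at $z\in\Sigma_{2m}$ is a unique polynomial $p$, we write $z\in\Sigma_{2m}^d$, where
\[
d=\dim\bigl\{\xi\in\R^n:\ \xi\cdot\nabla_xp(x,0)=0\ \text{ for all }x\in\R^n\bigr\}.
\]

We prove the following two statements, which are Theorems 1.1 and 1.2 of \cite{GR}.

\begin{thrm}\label{th-analytic}
Let $u$ solve \eqref{pb}. Assume that $\varnothing\ne\{\vf>0\}\subset\subset\R^n$ and that $\vf$ is analytic in $\{\vf>0\}$. Then $\Sigma=\bigcup_{m\ge1}\Sigma_{2m}$, and for every $m\geq1$:
\begin{itemize}
\item[(i)] at each point of $\Sigma_{2m}$ the blow-up is unique, and it is a nonzero homogeneous polynomial of degree $2m$;
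\item[(ii)] $\Sigma_{2m}=\bigcup_{d=0}^{n-1}\Sigma_{2m}^d$;
\item[(iii)] near each of its points, $\Sigma_{2m}^d$ lies in a $d$-dimensional $C^1$ manifold. In particular, it is covered by countably many such manifolds.
\end{itemize}
\end{thrm}

\begin{thrm}\label{th-main}
Let $u$ solve \eqref{pb}. Assume that $\varnothing\ne\{\vf>0\}\subset\subset\R^n$ and that $\vf\in C^{k,\gamma}(\R^n)$, where $k\ge2$ and $\gamma\in(0,1)$. Then every $z\in\Gamma$ satisfies one of the following:
\begin{itemize}
\item[(a)] $z\in\Gamma_\kappa$ for some $\kappa<k+\gamma$;
\item[(b)] $\sup_{|x-z|<r}(u-\vf)(x)=o(r^{k+\gamma-\ve})$ for every $\ve>0$.
\end{itemize}
If $\kappa<k+\gamma$ and $\Sigma_\kappa\neq\varnothing$, then $\kappa=2m$ for a positive integer $m$, and statements {\rm(i)--(iii)} of Theorem \ref{th-analytic} hold for this $m$.
\end{thrm}

\begin{rmrk}
In \cite{GR} the strata are defined for $0\le d\le n-1$, but the union in (ii) is printed as starting at $d=1$. This is a misprint. If one raises a smooth obstacle so that it equals $u-|x-z|^2$ near some $z\notin\Lambda$, then $z$ becomes a point of $\Sigma_2^0$.
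\end{rmrk}

The idea is easiest to see when the obstacle is zero. Let $z$ have frequency $\kappa=2m$, and put $w_r=r^{-\kappa}v(r\,\cdot)$. Let $p$ be a $\kappa$-homogeneous polynomial solution. Then, as $r$ decreases,
\begin{equation}\label{idea}
\|w_r\|\ \text{ decreases}\qquad\text{and}\qquad \langle w_r,p\rangle\ \text{ increases}.
\end{equation}
The first fact says that the frequency is at least $\kappa$. The second is Green's identity, because $v$ is a supersolution and $p\ge0$ on the thin space. If $p$ is a blow-up, then $\langle w_r,p\rangle$ is positive at some scale, so it stays above a positive constant at all smaller scales. This is nondegeneracy. Moreover $\|w_r-p\|^2$ decreases, as one sees by expanding the square. Thus Monneau's formula is a sum of two simpler monotone quantities, and no Weiss energy is needed.

The proof is shortened in three further ways. We work on the single compact set of points of frequency at least $2m$, so no countable decomposition is required. One frequency computation covers analytic and $C^{k,\gamma}$ obstacles. Lastly, an elementary lemma replaces the scale-invariant $C^{1,\alpha}$ estimates. We use no result of \cite{GP,GR}, and the four results that we quote are stated in Section \ref{S:tools}. Unlike \cite{CSV,Ca,SY}, we obtain no rate of convergence.

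Several ideas are borrowed. The subtraction \eqref{v} comes from \cite{CSS,GP,GR}. The term $r^{2\lambda}$ in our frequency is the truncation of Figalli, Ros-Oton and Serra \cite[Section 2]{FRS}. The closest precedent for the second half of \eqref{idea} is \cite[Section 5 and Appendix B]{FRS}, where solutions are paired with homogeneous solutions of \emph{odd} degree; there nondegeneracy requires a separate and delicate argument. Integration against a polynomial is used in \cite{GP,GR} to classify homogeneous solutions of even degree. The passage from Monneau's formula to continuity of blow-ups, and the use of Whitney's theorem, follow \cite{M,C,GP}.

\subsection{Plan of the paper}

Section \ref{sec2} sets up the extended problem and proves two elementary estimates. Section \ref{sec3} contains the frequency formula and the alternative (a)--(b). In Section \ref{sec4} we prove the linear formula and characterize singular points. Section \ref{sec5} establishes nondegeneracy, uniqueness and continuity of blow-ups. Theorem \ref{th-main} is proved in Section \ref{sec6}, and Theorem \ref{th-analytic} in Section \ref{sec7}.

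\section{The extension operator and two elementary estimates}\label{sec2}

We write $X=(x,y)\in\R^n\times\R$ and set
\[
a=1-2s,\qquad \LL=\Delta+\frac ay\,\partial_y=|y|^{-a}\dv(|y|^a\nabla\,\cdot\,),\qquad d\mu=|y|^a\,dX.
\]
The ball of radius $r$ about the origin is $B_r$ in $\R^{n+1}$ and $B_r'$ in $\R^n$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\partial B_1,|y|^a)$. We put $v_r(X)=v(rX)$. A dot stands for $r\frac{d}{dr}$, so that $\dot v_r=X\cdot\nabla v_r$.

\subsection{Quoted results}\label{S:tools}

We rely on the following facts.

\begin{itemize}
\item[(A)] \emph{Qualitative regularity} (\cite{S}, \cite{CS}, \cite[Section 1 and Proposition 4.3]{CSS}). If $\vf\in C^2_c(\R^n)$, then the solution of \eqref{pb} is $C^{1,\alpha}$ for all $\alpha<s$. Its Caffarelli--Silvestre extension $\tilde u$ is even in $y$, and is smooth with $\LL\tilde u=0$ for $y\neq0$. The functions $\tilde u$, $\nabla_x\tilde u$ and $y^a\partial_y\tilde u$ are continuous up to $\{y=0\}$ from above. There $\tilde u=u$, and $-y^a\partial_y\tilde u$ is a positive multiple of $(-\Delta)^su$.

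\item[(B)] \emph{Local boundedness} (\cite[Section 2.3]{FKS}). If $0\le W\in H^1(B_2,\mu)$ and $\int\nabla W\cdot\nabla\psi\,d\mu\le0$ for all $0\le\psi\in C_c^\infty(B_2)$, then $\sup_{B_1}W\le C\|W\|_{L^2(B_2,\mu)}$.

\item[(C)] \emph{Liouville's theorem} (\cite[Lemma 2.7]{CSS}). A weak solution of $\dv(|y|^a\nabla W)=0$ in $\R^{n+1}$ that is even in $y$ and satisfies $|W|\le C|X|^\kappa$ is a polynomial.

\item[(D)] \emph{Whitney's theorem} (\cite{W}). Let $K\subset\R^n$ be compact, and let $P_z$, $z\in K$, be polynomials of degree at most $\kappa$. Suppose that $\partial^\alpha(P_z-P_{z'})(z)=o(|z-z'|^{\kappa-|\alpha|})$ as $|z-z'|\to0$, uniformly in $z,z'\in K$, for $|\alpha|\le\kappa$. Then some $F\in C^\kappa(\R^n)$ has Taylor polynomial $P_z$ of order $\kappa$ at every $z\in K$.
\end{itemize}

\subsection{Subtracting the obstacle}

Under the hypotheses of either theorem, the strong maximum principle gives $u>0$. Hence $\Lambda$ is a compact subset of $\{\vf>0\}$. Take a cutoff $\chi\in C_c^\infty(\{\vf>0\})$ with $0\le\chi\le1$ and $\chi=1$ near $\Lambda$. Replacing $\vf$ by $\chi\vf$ changes neither $u$, nor $\Lambda$, nor the blow-ups. So, until Section \ref{sec7}, we assume that
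\[
\vf\in C_c^{k,\gamma}(\R^n),\qquad\text{and we put}\quad \beta=k+\gamma.
\]

We have $\LL(y^{2j}q(x))=2j(2j-1+a)y^{2j-2}q+y^{2j}\Delta q$. Therefore a polynomial $q(x)$ has exactly one polynomial extension that is even in $y$ and annihilated by $\LL$, namely
\begin{equation}\label{E}
Eq=\sum_{j\ge0}c_j\,y^{2j}(-\Delta)^jq,\qquad c_j=\prod_{i=1}^j\frac1{2i(2i-1+a)}.
\end{equation}
The map $E$ preserves the degree of homogeneous polynomials. We denote by $\PP_\kappa$ the set of all $Eq$, where $q\ge0$ is a homogeneous polynomial of degree $\kappa$ or is zero.

For $z\in\Gamma$, let $q_z$ be the Taylor polynomial of order $k$ of $\vf(z+\cdot)$ at the origin, and set
\begin{equation}\label{v}
v^z(x,y)=\tilde u(z+x,y)-\vf(z+x)+q_z(x)-Eq_z(x,y).
\end{equation}
We omit the superscript when $z$ is fixed.

\begin{dfn}
A function $v$, even in $y$ and $C^2$ for $y\ne0$, is a \emph{solution with data $(f,g)$} if $v$, $\nabla_xv$, $y^a\partial_yv$ and $f=\LL v$ are continuous up to $\{y=0\}$ from above, and $g=-\lim_{y\downarrow0}y^a\partial_yv$ satisfies
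\[
v\ge0,\qquad g\ge0,\qquad gv=0\qquad\text{on }\{y=0\}.
\]
\end{dfn}

Positive multiples of solutions are solutions. The rescaling $v_r$ is a solution with data $f_r:=r^2f(r\,\cdot)$ and $g_r:=r^{2s}g(r\,\cdot)$. Elements of $\PP_\kappa$ are solutions with data $(0,0)$. By (A), $v^z$ is a solution with $f=-\Delta(\vf(z+\cdot)-q_z)$, so that
\begin{equation}\label{f}
v^z(x,0)=(u-\vf)(z+x),\qquad |f(X)|\le C|X|^{\beta-2}.
\end{equation}
Also, $v^z$ and $X\cdot\nabla v^z$ are jointly continuous in $(z,X)$. Here and below, constants do not depend on $z$.

Let $v$ be a solution. Let $\psi$ be continuous, and $C^1$ for $y\neq0$ with $|\nabla\psi|\le C(1+|y|^{-a})$. Integrating by parts on $B_R\cap\{|y|>\ve\}$ and letting $\ve\to0$, we obtain Green's formula
\begin{equation}\label{green}
\int_{B_R}\nabla v\cdot\nabla\psi\,d\mu=\int_{\partial B_R}\psi\,\partial_\nu v\,|y|^a-\int_{B_R}f\psi\,d\mu+2\int_{B_R'}g\psi\,dx.
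\end{equation}

\subsection{Two estimates}

The next lemma is of a standard kind. It is the only quantitative regularity that we need.

\begin{lemma}\label{est}
Let $v$ and $\bar v$ be solutions near $\overline{B_2}$, with data $(f,g)$ and $(\bar f,\bar g)$. Then, with $C=C(n,s)$,
\begin{align}
\sup_{B_1}|v-\bar v|&\le C\Bigl(\|v-\bar v\|_{L^2(B_2,\mu)}+\sup_{B_2}|f-\bar f|\Bigr),\label{sup}\\
\sup_{B_1'}g&\le C\Bigl(\sup_{B_2}|v|+\sup_{B_2}|f|\Bigr).\label{flux}
\end{align}
\end{lemma}

\begin{proof}
Put $w=v-\bar v$, $W=\sqrt{w^2+\ve}$ and $M=\sup_{B_2}|f-\bar f|$. On $\{y=0\}$ we have $w(g-\bar g)=-v\bar g-\bar vg\le0$. Let $0\le\psi\in C_c^\infty(B_2)$. Use \eqref{green} for $v$ and $\bar v$ with the test function $\psi w/W$, and subtract. Since $w/W$ is an increasing function of $w$, this gives
\[
\int\nabla W\cdot\nabla\psi\,d\mu\le\int\nabla w\cdot\nabla(\psi w/W)\,d\mu\le M\int\psi\,d\mu.
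\]
As $\LL|X|^2=2(n+1+a)>1$, we may apply (B) to $W+M|X|^2$. Letting $\ve\to0$ gives \eqref{sup}.

For \eqref{flux} it suffices to consider $x_1\in B_1'$ with $v(x_1,0)=0$. On the upper half of the unit ball centered at $(x_1,0)$, let
\[
b=|x-x_1|^2+(A+1)y^{2s}-Ay^2,\qquad A=\frac{n+1}{1+a}.
\]
Then $\LL b=-2$ and $b\ge|x-x_1|^2+y^2$. Take any $M>\sup_{B_2}|v|+\sup_{B_2}|f|$. Then $\LL(v+Mb)<0$ in the half ball and $v+Mb\ge0$ on its boundary, so $v+Mb\ge0$ inside. In particular $v(x_1,y)\ge-M(A+1)y^{2s}$. Since $v(x_1,y)=-g(x_1)y^{2s}/(2s)+o(y^{2s})$, we get $g(x_1)\le2s(A+1)M$.
\end{proof}

\section{An Almgren-type frequency formula and blow-ups}\label{sec3}

\subsection{The frequency formula}

For a solution $v$ we set
\[
h(r)=\|v_r\|,\qquad I(r)=\langle v_r,\dot v_r\rangle,\qquad D(r)=\int_{B_1}|\nabla v_r|^2\,d\mu.
\]

\begin{prop}\label{almgren}
Let $z\in\Gamma$ and $v=v^z$. Fix $\lambda\in(0,\beta)$, put $\delta=\beta-\lambda$, and define
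\[
H=h^2+r^{2\lambda},\qquad N=\frac{\dot H}{2H}=\frac{I+\lambda r^{2\lambda}}{H}.
\]
Then, for $0<r\le1$ and with constants independent of $z$,
\begin{equation}\label{mono}
|N|\le C,\qquad D\le CH,\qquad \dot N\ge\frac{2\|\dot v_r-Nv_r\|^2}{H}-Cr^\delta.
\end{equation}
In particular $N+C_0r^\delta$ is nondecreasing for some $C_0$, and $N(0^+)$ exists.
\end{prop}

We first record the classical identities behind Almgren's formula.

\begin{lemma}\label{identities}
For every solution $v$ we have
\[
I=D+\int_{B_1}f_rv_r\,d\mu,\qquad \dot I=2\|\dot v_r\|^2+e,\qquad \int_{B_1}v_r^2\,d\mu\le\frac{h^2+D}{n+a},
\]
where $e=\langle f_r,v_r\rangle-\int_{B_1}f_r\bigl(2\dot v_r+(n+a-1)v_r\bigr)\,d\mu$.
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. The first identity is \eqref{green} with $\psi=v$, since $gv=0$. For $y\ne0$,
\[
\dv\Bigl(|y|^a\bigl(|\nabla v|^2X-2(X\cdot\nabla v)\nabla v\bigr)\Bigr)=|y|^a\bigl((n+a-1)|\nabla v|^2-2f\,X\cdot\nabla v\bigr).
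\]
The $y$-component of this field is $y^{1+a}(|\nabla_xv|^2-(\partial_yv)^2)-2y^a\partial_yv\;x\cdot\nabla_xv$ for $y>0$. As $y\downarrow0$ it tends uniformly to $2g\,x\cdot\nabla_xv$. This limit is zero, because $v(\cdot,0)$ has a minimum wherever $g\neq0$. Integrating over $B_1$ therefore gives
\[
\|\nabla v\|^2-(n+a-1)D=2\|\dot v_1\|^2-2\int_{B_1}f\dot v_1\,d\mu.
\]
The left side is $\dot D(1)$, since $D(r)=r^{1-n-a}\int_{B_r}|\nabla v|^2d\mu$. Adding the derivative of $\int_{B_1}f_rv_r\,d\mu=r^{1-n-a}\int_{B_r}fv\,d\mu$ gives the formula for $\dot I$. Finally, the divergence theorem for $|y|^av^2X$ yields
\[
(n+1+a)\int_{B_1}v^2\,d\mu=h^2-2\int_{B_1}v\dot v_1\,d\mu\le h^2+D+\int_{B_1}v^2\,d\mu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{almgren}]
By \eqref{f}, $|f_r|\le Cr^\beta\le Cr^\delta\sqrt H$ on $\overline{B_1}$. So Lemma \ref{identities} gives
\[
|I-D|+|e|\le Cr^\delta\sqrt{H(H+D)}.
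\]
By Young's inequality, $D\le2I+CH\le(2N+C)H$. Hence there is a constant $M$ such that
\[
1\le 1+D/H\le2(N+M),\qquad |e|/H\le Cr^\delta(N+M).
\]
Differentiating $N$ and completing the square, we find
\[
\dot N=\frac{2\|\dot v_r\|^2+2\lambda^2r^{2\lambda}+e}{H}-2N^2
=\frac{2\|\dot v_r-Nv_r\|^2+2(\lambda-N)^2r^{2\lambda}+e}{H}.
\]
In particular $\frac{d}{dr}\log(N+M)\ge-Cr^{\delta-1}$, and so $N(r)+M\le C(N(1)+M)$. The value $N(1)$ is continuous in $z$, hence bounded on the compact set $\Gamma$. Thus $N$ is bounded, and \eqref{mono} follows from the last two displays.
\end{proof}

\subsection{Order of contact and blow-ups}

For $z\in\Gamma$ define
\[
\ord(z)=\min\Bigl\{\beta,\ \liminf_{r\to0}\frac{\log h(r)}{\log r}\Bigr\}\in[0,\beta],
\]
where the quotient is $+\infty$ if $h(r)=0$. By l'H\^opital's rule, $\log H/(2\log r)\to N(0^+)$. Since $H$ is comparable to $\max\{h^2,r^{2\lambda}\}$, this means that $\min\{\log h/\log r,\lambda\}\to N(0^+)$. Consequently
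\begin{equation}\label{ord}
N(0^+)=\min\{\ord(z),\lambda\},\qquad\text{and}\qquad h(r)=r^{\ord(z)+o(1)}\ \text{ if }\ord(z)<\beta.
\end{equation}
For the second statement one chooses $\lambda>\ord(z)$.

\begin{prop}\label{blowups}
Let $z\in\Gamma$ and $\kappa<\beta$. Then $z\in\Gamma_\kappa$ if and only if $\ord(z)=\kappa$, and in that case $\kappa>0$. If $\ord(z)=\beta$, then alternative {\rm(b)} of Theorem \ref{th-main} holds.
\end{prop}

\begin{proof}
Suppose that $\ord(z)=\kappa$, and fix $\lambda\in(\kappa,\beta)$. By \eqref{ord} we have $H/h^2\to1$, and for each $R>0$
\[
\frac{H(Rr)}{H(r)}=\exp\Bigl(2\int_r^{Rr}N\,\frac{dt}t\Bigr)\longrightarrow R^{2\kappa}\qquad\text{as }r\to0.
\]
Together with $D\le CH$ and Lemma \ref{identities}, this bounds $\hat v_r=v_r/h(r)$ in $H^1(B_R,\mu)$ for small $r$. The right-hand sides $f_r/h(r)$ tend to zero locally uniformly, by \eqref{f} and \eqref{ord}. So \eqref{sup}, rescaled and with $\bar v=0$, bounds $\hat v_r$ locally uniformly. By this bound and Rellich's theorem away from $\{y=0\}$, every sequence $r_j\to0$ has a subsequence along which $\hat v_r$ converges in $L^2_{\rm loc}(\mu)$. Applying \eqref{sup} to two terms of the subsequence shows that the convergence is locally uniform.

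Let $v_0$ be the limit. The curve $\theta_r=v_r/\sqrt{H(r)}$ satisfies $\dot\theta_r=(\dot v_r-Nv_r)/\sqrt H$. By \eqref{mono}, $\int_0^1\|\dot\theta_t\|^2\,dt/t<\infty$. Hence $\|\theta_{Rr}-\theta_r\|\to0$ for every $R>0$, by the Cauchy--Schwarz inequality. In the limit, $R^{-\kappa}v_0(R\,\cdot)=v_0$ on $\partial B_1$. Thus $v_0$ is $\kappa$-homogeneous and $z\in\Gamma_\kappa$. Since $v_0$ is continuous, with $v_0(0)=0$ and $\|v_0\|=1$, we have $\kappa>0$.

Conversely, if $z\in\Gamma_\kappa$, then $h(2r)/h(r)=\|\hat v_r(2\,\cdot)\|\to2^\kappa$. Hence $\ord(z)=\kappa$.

Finally, if $\ord(z)=\beta$, then $h(r)=O(r^\nu)$ for all $\nu\in(0,\beta)$. Polar coordinates give $\|v_r\|_{L^2(B_2,\mu)}=O(r^\nu)$. Then \eqref{sup} gives $\sup_{B_r}|v|=O(r^\nu)$, which implies (b).
\end{proof}

\section{Singular points and a linear monotonicity formula}\label{sec4}

The following identity is the main tool of the paper. What matters is that its last integral is nonnegative.

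\begin{lemma}\label{linear}
Let $v$ be a solution with data $(f,g)$, and let $p\in\PP_\kappa$. Then
\begin{equation}\label{lin}
\frac{d}{dr}\,\frac{\langle v_r,p\rangle}{r^\kappa}=\frac1{r^{n+a+2\kappa}}\Bigl(\int_{B_r}fp\,d\mu-2\int_{B_r'}gp\,dx\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. The left side is then $\langle\partial_\nu v,p\rangle-\langle v,\partial_\nu p\rangle$, because $\partial_\nu p=\kappa p$. Write \eqref{green} for $v$ with $\psi=p$, then for $p$ with $\psi=v$, and subtract.
\end{proof}

Its first use is in the characterization of singular points.

\begin{prop}\label{char}
Let $z\in\Gamma_\kappa$ with $\kappa<\beta$. The following are equivalent:
\begin{itemize}
\item[(1)] $z$ is singular;
\item[(2)] every blow-up at $z$ belongs to $\PP_\kappa$;
\item[(3)] $\kappa$ is a positive even integer.
\end{itemize}
\end{prop}

\begin{proof}
Let $\hat v_{r_j}\to v_0$ be a blow-up, and let $(f^j,g^j)$ be the data of $\hat v_{r_j}$. We know that $f^j\to0$ locally uniformly. By \eqref{flux}, the $g^j$ are uniformly bounded on $B_1'$. We claim that $v_0\in\PP_\kappa$ as soon as
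\begin{equation}\label{g0}
\int_{B_1'}g^j\,dx\longrightarrow0.
\end{equation}
Indeed, $\hat v_{r_j}\to v_0$ weakly in $H^1(B_1,\mu)$, so we can pass to the limit in \eqref{green} with $\psi\in C_c^\infty(B_1)$. We get $\dv(|y|^a\nabla v_0)=0$ in $B_1$, and then in $\R^{n+1}$ by homogeneity. By (C), $v_0$ is a polynomial. It is even in $y$ and nonnegative on $\{y=0\}$, which proves the claim.

(1)$\Rightarrow$(2). The function $g^j$ vanishes outside $r_j^{-1}(\Lambda-z)$. The measure of this set in $B_1'$ tends to zero, so \eqref{g0} holds.

(3)$\Rightarrow$(2). Apply \eqref{lin} to $\hat v_{r_j}$ with $p=E(|x|^\kappa)$, and integrate over $1\le r\le2$. The left side tends to zero, since $v_0$ is $\kappa$-homogeneous. Hence $\int_{B_1'}|x|^\kappa g^j\,dx\to0$. As $g^j$ is nonnegative and bounded, \eqref{g0} follows.

(2)$\Rightarrow$(1) and (3). We have $v_0=Eq$, where $q\ge0$ is a nonzero homogeneous polynomial of degree $\kappa>0$. So $\kappa$ is even. Moreover $q>0$ almost everywhere, so almost every $x\in B_1'$ lies outside $r_j^{-1}(\Lambda-z)$ for large $j$. By dominated convergence, the measure of this set in $B_1'$ tends to zero. Every sequence of radii tending to zero has such a subsequence, so $z$ is singular.
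\end{proof}

\section{Nondegeneracy, uniqueness and continuity of blow-ups}\label{sec5}

Throughout this section $\kappa=2m<\beta$ is fixed, with $m\geq1$. We take $\lambda=(\kappa+\beta)/2$, so that $\delta=\beta-\lambda=\lambda-\kappa$, and we set
\[
K=\{z\in\Gamma:\ \ord(z)\ge\kappa\},\qquad w_{z,r}=r^{-\kappa}v^z_r.
\]
By Propositions \ref{blowups} and \ref{char}, $\Sigma_\kappa=\{z\in\Gamma:\ord(z)=\kappa\}\subset K$. Here is the precise form of \eqref{idea}.

\begin{lemma}\label{two}
The set $K$ is compact. For $z\in K$, $p\in\PP_\kappa$ and $0<\rho\le r\le1$,
\begin{align}
\|w_{z,\rho}\|^2&\le\|w_{z,r}\|^2+Cr^\delta,\label{quad}\\
\langle w_{z,\rho},p\rangle&\ge\langle w_{z,r},p\rangle-C\|p\|\,r^\delta.\label{lin2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{ord} and Proposition \ref{almgren}, a point $z\in\Gamma$ is in $K$ if and only if $N(r)+C_0r^\delta\ge\kappa$ for all $r\in(0,1]$. This is a closed condition on $z$, so $K$ is compact.

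For $z\in K$ put $G=r^{-2\kappa}H=\|w_{z,r}\|^2+r^{2\delta}$. Then $\dot G/G=2(N-\kappa)\ge-2C_0r^\delta$, and so $G(\rho)\le e^{Cr^\delta}G(r)$. The case $r=1$ shows that $G\le C$, and \eqref{quad} follows.

By \eqref{f} and $gp\ge0$, the right side of \eqref{lin} is at most $C\|p\|r^{2\delta-1}$. Integrating gives \eqref{lin2}.
\end{proof}

\begin{thrm}\label{unique}
There is a continuous map $K\ni z\mapsto p_z\in\PP_\kappa$ such that
\begin{equation}\label{expansion}
\lim_{r\to0}\ \sup_{z\in K}\ \sup_{B_1}|w_{z,r}-p_z|=0.
\end{equation}
If $z\in\Sigma_\kappa$, then $p_z\neq0$, and $p_z/\|p_z\|$ is the only blow-up at $z$.
\end{thrm}

\begin{proof}
\emph{Step 1: nondegeneracy.} For each $z\in K$ we find $p_z\in\PP_\kappa$ and $r_j\to0$ such that $\|w_{z,r_j}-p_z\|\to0$. If $\ord(z)>\kappa$, take $p_z=0$. If $\ord(z)=\kappa$, let $\hat v_{r_j}\to p$ be a blow-up. Then $\|p\|=1$, and $p\in\PP_\kappa$ by Proposition \ref{char}. Put $\ell_j=\|w_{z,r_j}\|$. By \eqref{lin2},
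\[
\|w_{z,\rho}\|\ge\langle w_{z,\rho},p\rangle\ge\ell_j\langle\hat v_{r_j},p\rangle-Cr_j^\delta\qquad\text{for all }\rho\le r_j.
\]
Now $\langle\hat v_{r_j},p\rangle\to1$, and $\ell_j=r_j^{o(1)}$ by \eqref{ord}. So the right side is positive for large $j$. Fixing one such $j$ shows that $\liminf_{\rho\to0}\|w_{z,\rho}\|>0$. The $\ell_j$ are bounded by \eqref{quad}. Hence $\ell_j\to\ell>0$ along a subsequence, and we take $p_z=\ell p\ne0$.

\emph{Step 2: uniqueness and continuity.} Fix $z\in K$. Subtracting twice \eqref{lin2} from \eqref{quad} gives Monneau's inequality
\[
\|w_{z',\rho}-p_z\|^2\le\|w_{z',r}-p_z\|^2+C(1+\|p_z\|)r^\delta\qquad(z'\in K,\ \rho\le r\le1).
\]
Given $\ve>0$, Step 1 provides $r$ such that the right side is less than $\ve^2$ for $z'=z$. By continuity, the same holds for $z'$ in a neighborhood $U$ of $z$ in $K$. Thus
\[
\|w_{z',\rho}-p_z\|<\ve\qquad\text{for all }z'\in U\text{ and }\rho\le r.
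\]
Taking $z'=z$ shows that $\|w_{z,\rho}-p_z\|\to0$ as $\rho\to0$, at every point $z$ of $K$. This proves uniqueness, since blow-ups are homogeneous. Letting $\rho\to0$ in the last display then gives $\|p_{z'}-p_z\|\le\ve$ on $U$, which is continuity. It follows that $\|w_{z',\rho}-p_{z'}\|<2\ve$ for $z'\in U$ and $\rho\le r$. Finitely many sets $U$ cover $K$, so $\|w_{z,\rho}-p_z\|\to0$ uniformly in $z\in K$.

Finally,
\[
\|w_{z,r}-p_z\|^2_{L^2(B_2,\mu)}=\int_0^2t^{n+a+2\kappa}\|w_{z,tr}-p_z\|^2\,dt,
\]
and $|\LL w_{z,r}|\le Cr^{2\delta}$ in $B_2$. So \eqref{sup}, applied to the solutions $w_{z,r}$ and $p_z$, gives \eqref{expansion}.
\end{proof}

\section{Proof of Theorem \ref{th-main}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{th-main}]
The alternative (a)--(b) is Proposition \ref{blowups}. If $\kappa<\beta$ and $\Sigma_\kappa\ne\varnothing$, then $\kappa=2m$ by Proposition \ref{char}. Statement (i) is contained in Theorem \ref{unique}. For $z\in\Sigma_\kappa$ the polynomial $p_z(\cdot,0)$ is nonzero and homogeneous of positive degree. Hence $d\le n-1$, which gives (ii).

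To prove (iii), put $P_z(x)=p_z(x-z,0)$ for $z\in K$. Let $z,z'\in K$ and $r=|z-z'|$. By \eqref{f} and \eqref{expansion}, both $P_z$ and $P_{z'}$ differ from $u-\vf$ by $o(r^\kappa)$ on $z+B_r'$, uniformly in $z$ and $z'$. All norms on polynomials of degree at most $\kappa$ are equivalent, so after rescaling we obtain
\[
\partial^\alpha(P_z-P_{z'})(z)=o(r^{\kappa-|\alpha|})\qquad\text{for }|\alpha|\le\kappa.
\]
Let $F\in C^\kappa(\R^n)$ be given by (D). The map $T=(\partial^\alpha F)_{|\alpha|=\kappa-1}$ is $C^1$ and vanishes on $K$. For $z\in K$, the vector $DT(z)\xi$ lists the derivatives of order $\kappa-1$ of $\xi\cdot\nabla_xp_z(\cdot,0)$. This polynomial is homogeneous of degree $\kappa-1$, so $DT(z)\xi=0$ exactly when it vanishes identically.

Therefore $DT(z)$ has rank $n-d$ at each $z\in\Sigma_\kappa^d$. Choose $n-d$ components of $T$ whose gradients at $z$ are independent. By the implicit function theorem, their common zero set is a $d$-dimensional $C^1$ manifold near $z$, and it contains $K$ near $z$. Countably many of these neighborhoods cover $\Sigma_\kappa^d$.
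\end{proof}

\section{Analytic obstacles: proof of Theorem \ref{th-analytic}}\label{sec7}

After the cutoff of Section \ref{sec2}, the obstacle belongs to $C_c^\infty(\R^n)$ and is analytic near $\Lambda$. So Theorem \ref{th-main} applies for every $k$. It remains to rule out contact of infinite order.

\begin{proof}[Proof of Theorem \ref{th-analytic}]
Let $z\in\Gamma$. Cauchy's estimates give $|\Delta^j\vf|\le C^{j+1}(2j)!$ in a complex neighborhood of $z$, while $c_j\le C^j/(2j)!$. Hence the series \eqref{E} with $q=\vf$ defines an analytic function $E\vf$ near $(z,0)$, and $\LL E\vf=0$. The function
\begin{equation}\label{V}
V(x,y)=(\tilde u-E\vf)(z+x,y)
\end{equation}
is then a solution with $f=0$ near the origin.

Let $h$, $I$ and $D$ refer to $V$. By Lemma \ref{identities}, $r(h^2)'=2I=2D\ge0$. If $h(r)=0$ for some $r>0$, then $V\equiv0$ in $B_r$, which is impossible because $z\in\partial\Lambda$. So $h>0$, and the same lemma gives
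\[
r\frac{d}{dr}\,\frac I{h^2}=\frac{2\bigl(\|\dot V_r\|^2\|V_r\|^2-\langle V_r,\dot V_r\rangle^2\bigr)}{h^4}\ge0.
\]
Thus $\dot h/h=I/h^2$ has a finite limit $\kappa(z)$ as $r\to0$, and $h(r)=r^{\kappa(z)+o(1)}$.

Now take any $k\ge2$, with $\gamma=\frac12$, and define $v^z$ by \eqref{v}. The Taylor polynomial of order $k$ of $(E\vf)(z+x,y)$ is $Eq_z$, so $V-v^z=O(|X|^{k+1})$. It follows that $\ord(z)=\min\{\kappa(z),\beta\}$. It also follows that, when $\kappa(z)\le k$, the normalized rescalings of $V$ and of $v^z$ differ by $o(1)$ locally uniformly.

Choosing $k\ge\kappa(z)$ and using Propositions \ref{blowups} and \ref{char}, we see that $z\in\Gamma_{\kappa(z)}$, and that $\kappa(z)$ is a positive even integer if $z$ is singular. Hence $\Sigma=\bigcup_{m\ge1}\Sigma_{2m}$. For fixed $m$, the set $\Sigma_{2m}$ and the blow-ups at its points coincide with those of Theorem \ref{th-main} for $k=2m$. That theorem gives (i)--(iii).
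\end{proof}

\end{document}
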